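\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ad}{\mathrm{Ad}}

\title[Thin groups acting transitively on a quadric]{Thin groups acting transitively on the integral points of a quadric}
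\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finitely presented, Zariski-dense subgroups of infinite index in an arithmetic lattice of $\SO(4,4)$ that act transitively on the integral points of an affine quadric. We also construct thin subgroups of $\SO(2m,2;\ZZ)$, for all $m\geq 2$, with finitely many orbits on integral complex structures. In particular, a thin subgroup of a simple group of higher real rank need not have thin orbits.
\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The first is to show that, under a discreteness assumption, bending a hyperbolic lattice inside an arithmetic group does not change its action on integral points, up to isomorphism. The second is to deduce that a single orbit of a thin group, or a finite union of orbits, can contain \emph{all} the integral points of a homogeneous variety. The varieties we treat are:
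\begin{itemize}
 \item affine quadrics in eight variables (Theorem~\ref{thm:quadric} and Corollary~\ref{cor:split}),
 \item varieties of orthogonal complex structures in signature $(2m,2)$ (Theorem~\ref{thm:complex}).
\end{itemize}

A subgroup $\Gamma$ of an arithmetic group $\mathbf{G}(\ZZ)$ is called \emph{thin} if it is finitely generated, Zariski-dense in~$\mathbf{G}$, and of infinite index; see \cite{Sar,KLLR}. An orbit of~$\Gamma$ is called thin if it has density zero among the integral points of its Zariski closure; see \cite{Kon}. The affine sieve \cite{BGS} is designed to handle such orbits. For a geometrically finite thin subgroup of $\SO(n,1;\ZZ)$, the orbit of a timelike vector is thin because the critical exponent is less than $n-1$ \cite{Sul}. This raises the following question.

\smallskip
\emph{Suppose $\mathbf{G}(\RR)$ is simple, of real rank at least~$2$, and let $\mathbf{X}$ be an affine homogeneous variety with infinitely many integral points. Must the orbits of a thin subgroup of $\mathbf{G}(\ZZ)$ in $\mathbf{X}(\ZZ)$ be thin? Must there at least be infinitely many of them?}
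\smallskip

We do not know where this question was first raised, and to our knowledge it has not been answered. Large orbits of infinite-index subgroups are known in neighboring situations:
\begin{enumerate}
 \item[(a)] Without Zariski density: an arithmetic subgroup of $\U(p,q)\subset\SO(2p,2q)$ has finitely many orbits on the integral points of a quadric \cite{BHC}.
 \item[(b)] In real rank one: a fiber subgroup $\Gamma$ of an arithmetic hyperbolic $3$-manifold group $\Lambda$ has finitely many orbits on $\Lambda\cdot v$ whenever the stabilizer of $v$ has nontrivial image in $\Lambda/\Gamma\simeq\ZZ$. The normal subgroup theorem \cite{Mar} rules out this mechanism in higher rank.
 \item[(c)] In a product, and for a projective variety: the Hecke group $G_5$ is thin in a lattice of $\SL_2(\RR)\times\SL_2(\RR)$ and is transitive on $\mathbf{P}^1(\QQ(\sqrt5))$ \cite{Leu}.
\end{enumerate}
We answer both parts of the question in the negative.

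\subsection{Filling a quadric with one orbit}

Consider the following quadratic form of signature $(4,4)$ on~$\ZZ^8$:
\begin{equation}\label{eqn:Q}
Q=a_1b_1+a_2b_2+3a_3b_3+3a_4b_4 .
\end{equation}
For $n\in\ZZ$ we set $X_n:=\{v\in\ZZ^8\mid Q(v)=n\}$.

\begin{theorem}\label{thm:quadric}
There is a subgroup $\Gamma$ of $\SO(Q,\ZZ)$, generated by four elements, such that:
\begin{enumerate}
 \item $\Gamma$ is Zariski-dense in $\SO(Q)$ and has infinite index in $\SO(Q,\ZZ)$;
 \item $\Gamma$ acts transitively on $X_1$;
 \item for any $n\neq0$, the action of $\Gamma$ on $X_n$ has finitely many orbits and finite stabilizers;
 \item $\Gamma/\{\pm1\}$ is isomorphic to a lattice in $\Isom(\HH^4)$, and so $\Gamma$ is finitely presented.
\end{enumerate}
There are infinitely many conjugacy classes of such subgroups.
\end{theorem}

The generators are given explicitly in \eqref{eqn:generators}.

\begin{remark}
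Let $v\in X_1$ and let $H$ be its stabilizer in $\SO(Q,\ZZ)$, an arithmetic lattice of $\SO(3,4)$. Theorem~\ref{thm:quadric} gives a factorization $\SO(Q,\ZZ)=\Gamma\cdot H$ with $\Gamma\cap H$ finite, in which $\Gamma$ lies in no proper algebraic subgroup. It also shows that the orbit $\Gamma\cdot v$ satisfies an exact local-global principle: a vector of $\ZZ^8$ lies in the orbit as soon as it does so modulo every positive integer.
\end{remark}

The coefficients of \eqref{eqn:Q} are chosen to obtain transitivity. They play no role in the finiteness statement.

\begin{corollary}\label{cor:split}
Let $Q'$ be a nondegenerate integral quadratic form in eight variables which is split over~$\QQ$, for instance $\sum_{i=1}^4a_ib_i$. Then $\SO(Q',\ZZ)$ has a thin subgroup with finitely many orbits on the integral solutions of $Q'=n$, for every $n\neq0$.
\end{corollary}

\subsection{Filling spaces of complex structures}

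The phenomenon also occurs in groups of arbitrarily large dimension. For $m\geq2$, let
\[ f=x_1^2+\dots+x_{2m}^2-x_{2m+1}^2-x_{2m+2}^2,\qquad \mathcal{J}:=\{I\in\OO(f,\ZZ)\mid I^2=-1\}. \]
The group $\SO(2m,2;\ZZ)=\SO(f,\ZZ)$ acts on $\mathcal{J}$ by conjugation, and $\mathcal{J}$ is the set of integral points of the symmetric space $\OO(2m,2)/\U(m,1)$.

\begin{theorem}\label{thm:complex}
For any $m\geq2$, there is a thin subgroup of $\SO(2m,2;\ZZ)$, isomorphic to a lattice in $\Isom(\HH^{2m})$, that acts on $\mathcal{J}$ freely and with finitely many orbits.
\end{theorem}

\begin{remark}
We make no claim about isotropic vectors. We also do not know whether a thin subgroup of $\SL_n(\ZZ)$, for $n\geq3$, can be transitive on the primitive vectors of~$\ZZ^n$.
\end{remark}

\subsection{Bending without changing the orbits}

Both theorems start from a hyperbolic lattice $\Lambda$ that has the required orbits but is not Zariski-dense. We bend it, in the sense of Johnson--Millson \cite{JM}, by an integral matrix. Integral bending was used to produce thin groups by Ballas--Long \cite{BL}. The main point here is that the bent and unbent actions on integral points are isomorphic (Proposition~\ref{prop:bending}).

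The closest earlier work concerns real points. Kulkarni \cite{Kul} found compact quotients of $\SO(4,4)/\SO(3,4)$ and of $\SO(2m,2)/\U(m,1)$ by uniform hyperbolic lattices. Small Zariski-dense deformations of such lattices, still acting properly and cocompactly, were obtained by Kassel \cite{Kas} for the second space and by Kannaka--Kobayashi \cite{KK} for the first. Large deformations are controlled by work of Barbot \cite{Bar}, Guichard--Wienhard \cite{GW}, and Beyrer--Kassel \cite{BK}. From \cite{Kas,Bar,GW} one can derive an analogue of Theorem~\ref{thm:complex} over $\ZZ[\sqrt2]$, although we have not seen this recorded. Over $\ZZ$ our lattices have cusps, and these results do not apply. In fact the groups of Theorem~\ref{thm:quadric} do not act properly on the real quadric (Remark~\ref{rem:not-proper}).

The hyperplanes along which we bend in Theorem~\ref{thm:quadric} form a quaternionic version of the Schmidt arrangements of \cite{Sch,Sta}.

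\subsection{Organization of the paper}

Section~\ref{sec:bending} contains the general result on bending. In Section~\ref{sec:lattice} we describe a lattice of $\Isom(\HH^4)$ acting on $\ZZ^8$, together with its orbits and an invariant family of disjoint hyperplanes. We bend this lattice in Section~\ref{sec:quadric}, which yields Theorem~\ref{thm:quadric} and Corollary~\ref{cor:split}. Theorem~\ref{thm:complex} is proved in Section~\ref{sec:complex}.

\section{Bending of permutation actions}\label{sec:bending}

In this section we compare a bent action with the original one, in an abstract setting that covers both of our theorems.

\subsection{Notation}

We see $\HH^d$ as one sheet of a hyperboloid in $\RR^{d,1}$. A unit spacelike vector $\nu$ defines a hyperplane $\Sigma_\nu=\nu^\perp\cap\HH^d$, and $\langle p,\nu\rangle$ is the hyperbolic sine of the signed distance from $p$ to $\Sigma_\nu$.

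Let $G$ be a group acting on a set~$X$. Let $\Lambda$ be a subgroup of~$G$, endowed with an isometric action on $\HH^d$, and let $\pi:X\to\HH^d$ be a $\Lambda$-equivariant map. We fix a unit spacelike vector $\nu_0$, with hyperplane $\Sigma$ and stabilizer $C\subset\Lambda$, and an element $z\in G$. We assume the following.
\begin{enumerate}
 \item[(B1)] The $\Lambda$-translates of $\Sigma$ form a locally finite family, and $\lambda\Sigma\cap\Sigma=\emptyset$ for all $\lambda\in\Lambda\smallsetminus C$.
 \item[(B2)] The function $\varphi:=\langle\pi(\cdot),\nu_0\rangle$ on $X$ takes values in a closed discrete subset of~$\RR$.
 \item[(B3)] The element $z$ commutes with $C$, and $\varphi\circ z=\varphi$.
\end{enumerate}

The translates of $\Sigma$ are called \emph{walls}, and the components of their complement \emph{chambers}. By (B1) the adjacency graph of the chambers is a tree, and $-\nu_0\notin\Lambda\nu_0$. For $\nu\in\pm\Lambda\nu_0$ we define $z_\nu\in G$ by
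\[ z_{\pm\lambda\nu_0}:=\lambda z^{\pm1}\lambda^{-1}. \]
By (B3), this is well defined and $z_\nu$ preserves $\varphi_\nu:=\langle\pi(\cdot),\nu\rangle$.

Given chambers $\Omega,\Omega'$, let $\nu_1,\dots,\nu_k$ be the normals of the successive walls separating $\Omega$ from $\Omega'$, pointing towards $\Omega'$. We set $g(\Omega,\Omega'):=z_{\nu_1}\cdots z_{\nu_k}$. Then
\[ g(\Omega,\Omega'')=g(\Omega,\Omega')\,g(\Omega',\Omega''),\qquad g(\lambda\Omega,\lambda\Omega')=\lambda\, g(\Omega,\Omega')\,\lambda^{-1}. \]
Let $\Omega_0$ and $\Omega_1$ be the chambers adjacent to $\Sigma$ on its negative and positive sides, so that $g(\Omega_0,\Omega_1)=z$. The two identities show that
\begin{equation}\label{eqn:rho}
\rho(\lambda):=g(\Omega_0,\lambda\Omega_0)\,\lambda
\end{equation}
defines a homomorphism $\rho:\Lambda\to G$. This is the bending of $\Lambda$ by~$z$, as in \cite{JM}. It satisfies
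\begin{equation}\label{eqn:vertex}
\rho(\lambda)=\lambda\ \text{ if }\lambda\Omega_0=\Omega_0,\qquad \rho(\lambda)=z\lambda z^{-1}\ \text{ if }\lambda\Omega_1=\Omega_1 .
\end{equation}

\subsection{The two actions are isomorphic}

\begin{proposition}\label{prop:bending}
Under assumptions \emph{(B1)--(B3)}, there is a bijection $\Phi:X\to X$ such that $\Phi(\lambda x)=\rho(\lambda)\Phi(x)$ for all $\lambda\in\Lambda$ and $x\in X$.
\end{proposition}

\begin{proof}
For $\nu\in\Lambda\nu_0$ we set $X(\nu):=\{\varphi_\nu\geq0\}$ and $X(-\nu):=\{\varphi_\nu<0\}$. These two sets partition $X$, and each is invariant under $z_\nu$. Given a chamber $\Omega$, the sets $X(\nu)$, for $\nu$ an outward normal of~$\Omega$, are pairwise disjoint. Let $X(\Omega)$ be the complement of their union. Thus $X(\Omega)$ is the preimage of the chamber $\Omega$ together with those of its walls that have $\Omega$ on their positive side. The sets $X(\Omega)$ partition $X$, and $\lambda X(\Omega)=X(\lambda\Omega)$. We define
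\[ \Phi(x):=g(\Omega_0,\Omega)\,x\qquad\text{for }x\in X(\Omega). \]
For such an $x$ we have
\[ \Phi(\lambda x)=g(\Omega_0,\lambda\Omega_0)\,g(\lambda\Omega_0,\lambda\Omega)\,\lambda x=\rho(\lambda)\Phi(x). \]

We invert $\Phi$ by a descent. Given $y\in X$, start with $y_0=y$ and $\Omega^{0}=\Omega_0$. If $y_i\in X(\Omega^i)$, stop. Otherwise there is a unique outward normal $\nu_{i+1}$ of $\Omega^i$ with $y_i\in X(\nu_{i+1})$. Let $\Omega^{i+1}$ be the chamber on the other side of this wall, and set $y_{i+1}:=z_{\nu_{i+1}}^{-1}y_i$.

We claim that this process stops. Since $y_{i+1}\in X(\nu_{i+1})$, the next normal $\nu_{i+2}$, if it exists, is different from $-\nu_{i+1}$. Hence the closed positive half-space of $\nu_{i+2}$, which contains $\pi(y_{i+1})$, lies in the open positive half-space of $\nu_{i+1}$. The point $\pi(y_{i+1})$ is therefore strictly closer to $\Sigma_{\nu_{i+2}}$ than to $\Sigma_{\nu_{i+1}}$, that is,
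\[ 0\leq\varphi_{\nu_{i+2}}(y_{i+1})<\varphi_{\nu_{i+1}}(y_{i+1})=\varphi_{\nu_{i+1}}(y_i). \]
All these numbers lie in $\pm\varphi(X)$, so the claim follows from (B2). If the process stops at step~$k$, then $y=\Phi(y_k)$. Thus $\Phi$ is surjective.

Conversely, let $x\in X(\Omega)$, and let $\nu_1,\dots,\nu_k$ be the normals of the walls from $\Omega_0$ to~$\Omega$. Then $x\in X(\nu_k)\subset\dots\subset X(\nu_1)$. By descending induction, $z_{\nu_{i+1}}\cdots z_{\nu_k}x\in X(\nu_{i+1})$ for $0\leq i<k$. So the process applied to $\Phi(x)$ crosses exactly these walls and returns~$x$. Thus $\Phi$ is injective.
\end{proof}

\section{A hyperbolic lattice acting on $\ZZ^8$}\label{sec:lattice}

In this section we define the group $\Lambda$ to be bent in Theorem~\ref{thm:quadric}, determine its orbits, and check condition (B1).

\subsection{Notation}

Let $\theta=i\sqrt3$, let $\omega=(-1+\theta)/2$, and let $\cO=\ZZ[\omega]$. The ring $\cO$ is Euclidean, and any complex number is within distance $1/\sqrt3$ of~$\cO$. We write elements of $L:=\cO^2\oplus\cO^2$ as $v=(x,y)$, and define integer-valued quadratic forms $Q$ and $q$ on $L$ by
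\[ \delta(v):=\det(x,y)=x_1y_2-x_2y_1=\frac{Q(v)+q(v)\,\theta}{2}. \]
Note that $Q\equiv q \bmod 2$. We have $Q=\mathrm{Tr}(x_1y_2)-\mathrm{Tr}(x_2y_1)$. The trace pairing on $\cO$ has matrix $\left(\begin{smallmatrix}2&-1\\-1&-1\end{smallmatrix}\right)$ in the basis $(1,\omega)$, with elementary divisors $1$ and~$3$. Hence $Q$ is the form \eqref{eqn:Q} in a suitable basis of $L\simeq\ZZ^8$.

The group $C:=\SL_2(\cO)$ acts on $L$ by $(x,y)\mapsto(ax+by,\,cx+dy)$ and preserves~$\delta$. It is generated by $S$, $U_1$ and $U_\omega$, where
\[ S(x,y)=(-y,x),\qquad U_b(x,y)=(x+by,\,y). \]
On $\CC^2$ we consider the antilinear map and the Hermitian form
\begin{align*}
Jy&:=(-\overline{y}_1+\theta\overline{y}_2,\ -\theta\overline{y}_1-\overline{y}_2),\\
h(y)&:=|y_1|^2+|y_2|^2+\frac{y_1\overline{y}_2-\overline{y}_1y_2}{\theta}.
\end{align*}
The map $J$ preserves $\cO^2$, and $h$ is positive definite of determinant $2/3$. A direct computation gives
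\begin{equation}\label{eqn:J}
J^2=-2,\qquad \det(Jy,y)=\theta\,h(y).
\end{equation}
Therefore the automorphism $T(x,y):=(x+Jy,\,y)$ of $L$ satisfies
\begin{equation}\label{eqn:T}
Q(T^{\pm1}v)=Q(v),\qquad q(T^{\pm1}v)=q(v)\pm2h(y).
\end{equation}
We set
\[ \Lambda:=\langle C,T\rangle\subset\SO(Q,\ZZ). \]

\subsection{Orbits}

\begin{lemma}\label{lem:hermite}
If $v\in L$ and $\delta(v)\neq0$, then the $C$-orbit of $v$ contains a pair $(x,y)$ with $0<h(y)\leq|\delta(v)|$.
\end{lemma}

\begin{proof}
This is Hermite's reduction. The two components of $v$ span a free $\cO$-module $M$ of rank~$2$, and the $C$-orbit of $v$ consists of the bases of $M$ of determinant $\delta(v)$. Let $y$ be a shortest nonzero vector of $M$ for~$h$. It is primitive, so it belongs to such a basis $(x,y)$. Write $x=\zeta y+x'$ with $x'$ orthogonal to $y$. After subtracting an $\cO$-multiple of $y$ from $x$, we have $|\zeta|^2\leq1/3$. Then $h(y)\leq h(x)\leq h(y)/3+h(x')$, hence
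\[ \tfrac23\,h(y)^2\leq h(x')\,h(y)=\tfrac23\,|\delta(v)|^2. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:orbits}
The group $\Lambda$ has finitely many orbits on $X_n$ for any $n\neq0$, and exactly one orbit on~$X_1$.
\end{lemma}

\begin{proof}
Let $v\in X_n$ and suppose that $|q(v)|>|n|$. Then
\[ |\delta(v)|^2=\frac{n^2+3q(v)^2}{4}<q(v)^2. \]
By Lemma~\ref{lem:hermite}, after applying an element of $C$ we have $0<h(y)<|q(v)|$. By \eqref{eqn:T}, either $T$ or $T^{-1}$ then decreases $|q|$. Thus every $\Lambda$-orbit in $X_n$ contains a vector with $|q|\leq|n|$.

This leaves finitely many values of $\delta$, all nonzero. For each of them, the $C$-orbit of $(x,y)$ is determined by the submodule $\cO x+\cO y$, which has index $|\delta|^2$ in~$\cO^2$. There are finitely many such submodules.

If $n=1$, then $q$ is odd, so we are left with $q=\pm1$. In both cases $\delta$ is a unit, so each sign gives a single $C$-orbit. The vector with $x=((1-\theta)/2,\,0)$ and $y=(0,1)$ has $Q=1$, $q=-1$ and $h(y)=1$. Its image under $T$ has $q=1$, so the two $C$-orbits lie in the same $\Lambda$-orbit.
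\end{proof}

\subsection{The action on $\HH^4$}

By \eqref{eqn:J}, the algebra $\bH:=\CC\oplus\CC J$ of real endomorphisms of $\CC^2$ is the algebra of Hamilton quaternions, with norm $|\zeta+\eta J|^2=|\zeta|^2+2|\eta|^2$. The space $\CC^2$ is a one-dimensional left $\bH$-module. Hence for any $v=(x,y)$ with $y\neq0$ there is a unique
\[ p=\zeta+\frac{r-iu}{\sqrt2}\,J\in\bH\qquad(\zeta\in\CC,\ r,u\in\RR) \]
with $x=py$. We have $|p|^2=|\zeta|^2+r^2+u^2$, and \eqref{eqn:J} gives
\begin{equation}\label{eqn:coordinates}
Q(v)=\sqrt6\,u\,h(y),\qquad q(v)=\sqrt2\,r\,h(y).
\end{equation}
The elements of $\Lambda$ are $2\times2$ matrices over~$\bH$, and they act on $p$ by $p\mapsto(ap+b)(cp+d)^{-1}$. In the coordinates $(\zeta,r,u)$, the generators act by
\begin{equation}\label{eqn:mobius}
U_b:\zeta\mapsto\zeta+b,\qquad T:r\mapsto r+\sqrt2,\qquad S:(\zeta,r,u)\mapsto\frac{(-\overline{\zeta},r,u)}{|p|^2}.
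\end{equation}
Thus $\Lambda$ acts isometrically on the upper half-space $\HH^4=\{u>0\}$. A quaternionic matrix acting trivially on an open set is a real scalar, so the kernel of this action is $\{\pm1\}\subset C$. We denote by $\overline{\Lambda}$ and $\overline{C}$ the images of $\Lambda$ and $C$ in $\Isom(\HH^4)$.

For $n\neq0$, any $v\in X_n$ has $y\neq0$ and $u\neq0$. The maps \eqref{eqn:mobius} commute with $u\mapsto-u$, so we obtain a $\Lambda$-equivariant map
\[ \pi:X_n\longrightarrow\HH^4,\qquad \pi(v)=(\zeta,r,|u|). \]
Let $\Sigma$ be the hyperplane $\{r=0\}$, with positive side $\{r>0\}$. The hyperbolic sine of the signed distance from $\pi(v)$ to $\Sigma$ is $r/|u|$. By \eqref{eqn:coordinates}, it is equal to
\begin{equation}\label{eqn:phi}
\varphi(v)=\frac{\sqrt3}{|n|}\,q(v).
\end{equation}

Let $\Delta\subset\CC$ be the triangle with vertices $0$, $\frac12$, $\frac12+\frac{i}{2\sqrt3}$. The reflections in its sides generate the full group of Euclidean symmetries of~$\cO$. Consider the polyhedron
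\[ P:=\Big\{(\zeta,r,u)\in\HH^4\ \Big|\ \zeta\in\Delta,\ \ |p|\geq1,\ \ -\tfrac1{\sqrt2}\leq r\leq0\Big\}. \]
Let $F_1,F_2,F_3$ be its faces above the sides of~$\Delta$, with $F_3\subset\{\mathrm{Re}\,\zeta=1/2\}$. Let $F_4$, $F_5$, $F_6$ be the faces in $\{|p|=1\}$, $\{r=-1/\sqrt2\}$ and $\Sigma$ respectively. The dihedral angles are as follows.
\begin{itemize}
 \item The faces $F_1,F_2,F_3$ meet at angles $\pi/2$, $\pi/3$, $\pi/6$.
 \item The face $F_4$ is orthogonal to $F_1$, $F_2$ and $F_6$. It meets $F_3$ at angle $\pi/3$ and $F_5$ at angle $\pi/4$.
 \item The faces $F_5$ and $F_6$ are orthogonal to $F_1,F_2,F_3$, and are disjoint.
\end{itemize}
Let $s_j$ be the reflection in $F_j$, and let $W=\langle s_1,\dots,s_6\rangle$. We use the standard properties of Coxeter polyhedra (see \cite{Vin}): the group $W$ is discrete, it has the Coxeter presentation given by the angles, every $W$-orbit meets $P$ exactly once, and the stabilizer of a point of $P$ is generated by the reflections in the faces containing it.

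We set $W_0:=\langle s_1,\dots,s_4\rangle$. This group commutes with $s_6$. By \eqref{eqn:mobius} we have $\overline{C}\subset W_0$, and $T$ acts as $s_6s_5$. In particular $\overline{\Lambda}\subset W$.

\begin{lemma}\label{lem:lattice}
The group $\overline{\Lambda}\simeq\Lambda/\{\pm1\}$ is a lattice in $\Isom(\HH^4)$. For $n\neq0$, the group $\Lambda$ acts on $X_n$ with finite stabilizers.
\end{lemma}

\begin{proof}
The group $\overline{\Lambda}$ is discrete because $W$ is. Since $\pi$ is equivariant, this gives the second statement.

Any point of $\HH^4$ can be translated by $\overline{\Lambda}$ into the column $\{|\zeta|^2\leq1/3,\ r^2\leq1/2\}$. If its height $u$ is at most $1/4$, then $|p|^2\leq43/48$, and $S$ multiplies the height by at least $48/43$. Repeating this, we see that every orbit meets the part of the column where $u\geq1/4$. That part has finite volume.
\end{proof}

\begin{lemma}\label{lem:walls}
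The pair $(\Lambda,\Sigma)$ satisfies \emph{(B1)}, and the stabilizer of the positive normal of $\Sigma$ is $C=\SL_2(\cO)$. Moreover, $T\Omega_0=\Omega_1$.
\end{lemma}

\begin{proof}
The $W$-translates of $\Sigma$ are mirrors of~$W$, so they form a locally finite family. The face $F_6$ is a fundamental domain for $W_0$ acting on~$\Sigma$.

Suppose that $w\in W$ and $w\Sigma\cap\Sigma\neq\emptyset$. Then there are $w_1,w_2\in W_0$ such that $w_1ww_2$ sends some point of $F_6$ into $F_6$, and hence fixes it. This point is not in $F_5$, so
\begin{equation}\label{eqn:stab}
w\in W_0\times\langle s_6\rangle .
\end{equation}
In particular, any two $W$-translates of $\Sigma$ are equal or disjoint.

For $j\leq4$ and $k\in\{5,6\}$, the order of $s_js_k$ is even. Hence there is a retraction $\kappa:W\to W_0$ killing $s_5$ and $s_6$. There is also a homomorphism $\varepsilon:W\to\{\pm1\}$ that is trivial on $W_0$ and sends $s_5$ and $s_6$ to $-1$. We have $\kappa(\overline{\Lambda})=\overline{C}$ and $\varepsilon(\overline{\Lambda})=\{1\}$. So if the element $w$ of \eqref{eqn:stab} lies in $\overline{\Lambda}$, then $w\in W_0$, and $w=\kappa(w)\in\overline{C}$. As $C$ preserves $\{r>0\}$ and contains $\pm1$, the first statement follows.

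For the second statement, we check that no wall separates $\Sigma$ from $T^{-1}\Sigma=\{r=-\sqrt2\}$. Such a wall would be of the form $\{r=c\}$ with $-\sqrt2<c<0$. Being a mirror of $W$, it would miss the interiors of $P$ and $s_5P$, and so it would be the mirror of $s_5$. But this mirror crosses its own image under $s_4$ at a right angle, so it is not a translate of~$\Sigma$. Thus $\Omega_0$ is adjacent to $T^{-1}\Sigma$ on the positive side of the latter, which means that $T\Omega_0=\Omega_1$.
\end{proof}

\section{Thin subgroups of $\SO(4,4)$}\label{sec:quadric}

We keep the notation of Section~\ref{sec:lattice}. Let $\tau\in\cO$ be such that $\tau^2\notin\RR$, for instance $\tau=\omega$. We set
\[ z:=\begin{pmatrix}\tau&-1\\1&0\end{pmatrix}\in\SL_2(\cO), \]
and let $z$ act on $L$ \emph{diagonally}, by $(x,y)\mapsto(zx,zy)$. This action commutes with that of $C$ and preserves $\delta$, hence both $Q$ and~$q$.

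Take $G=\SO(Q,\ZZ)$ and $X=X_n$ with $n\neq0$. Condition (B1) is Lemma~\ref{lem:walls}, and (B2) and (B3) follow from \eqref{eqn:phi}. Let $\rho_\tau:\Lambda\to\SO(Q,\ZZ)$ be the homomorphism \eqref{eqn:rho}; it does not depend on~$n$. It is the identity on $C$ by \eqref{eqn:vertex}, and $\rho_\tau(T)=zT$ by Lemma~\ref{lem:walls}. Its image is therefore
\begin{equation}\label{eqn:generators}
\Gamma_\tau=\langle S,\,U_1,\,U_\omega,\,t\rangle,\qquad t(x,y):=\big(z(x+Jy),\,zy\big).
\end{equation}

\begin{lemma}\label{lem:cyclic}
The forms $h\circ z^j$, for $j\geq0$, span the four-dimensional real vector space of Hermitian forms on~$\CC^2$.
\end{lemma}

\begin{proof}
Write $\tau=\mu+\mu^{-1}$. Since $\tau^2\notin\RR$, we have $|\mu|\neq1$ and $\mu^2\notin\RR$. Hence the operator $k\mapsto k\circ z$ on Hermitian forms has four distinct eigenvalues, namely $|\mu|^{\pm2}$ and $(\mu/\overline{\mu})^{\pm1}$.

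The components of $h$ along the four eigenlines are the entries of its Gram matrix in the eigenbasis $(\mu,1)$, $(\mu^{-1},1)$ of~$z$. It suffices to see that none of them vanishes. The diagonal entries are positive. The other two are
\[ \frac1{\overline{\mu}}\Big(\mu+\overline{\mu}+\frac{|\mu|^2-1}{\theta}\Big) \]
and its conjugate, and the bracket has nonzero imaginary part.
\end{proof}

\begin{lemma}\label{lem:dense}
The group $\Gamma_\tau$ is Zariski-dense in $\SO(Q)$.
\end{lemma}

\begin{proof}
Let $\g\subset\so(Q)$ be the Lie algebra of the real Zariski closure of $\Gamma_\tau$. For a real endomorphism $B$ of $\CC^2$, set $N_B(x,y):=(By,0)$. The maps $N_B$ that belong to $\so(Q)$ form the nilradical $\mathfrak{n}$ of the stabilizer of the maximal isotropic subspace $\{y=0\}$, and $\dim\mathfrak{n}=6$.

For any Hermitian form $k$, there is a unique antilinear map $J_k$ with $\det(J_ky,y)=\theta k(y)$; in particular $J_h=J$. The $N_b$ for $b\in\CC$ and the $N_{J_k}$ all lie in $\mathfrak{n}$, and they span it by a dimension count.

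The group $\Gamma_\tau$ contains the $U_b$ for $b\in\cO$ and their conjugates by~$S$. Hence $\g$ contains $\mathfrak{sl}_2(\CC)$, and in particular the $N_b$ and the map $D(x,y):=(x,-y)$. We compute
\[ \Ad(t^{-1})D=D+2N_{J_h},\qquad \Ad(t^{-1})N_{J_k}=N_{z^{-1}J_kz}=N_{J_{k\circ z}}. \]
By Lemma~\ref{lem:cyclic}, it follows that $\g$ contains $\mathfrak{n}$. It then also contains the opposite nilradical $\Ad(S)\mathfrak{n}$. Two opposite nilradicals generate the simple Lie algebra $\so(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
We take $\Gamma=\Gamma_\tau$. By Proposition~\ref{prop:bending}, for any $n\neq0$ the action of $\Lambda$ on $X_n$ through $\rho_\tau$ is isomorphic to its original action. An element of the kernel of $\rho_\tau$ therefore fixes all nonisotropic vectors of~$L$, and so $\rho_\tau$ is injective. Now (2), (3) and (4) follow from Lemmas \ref{lem:orbits} and~\ref{lem:lattice}.

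Zariski density is Lemma~\ref{lem:dense}. The stabilizer in $\SO(Q,\ZZ)$ of a point of $X_1$ is a lattice in $\SO(3,4)$ \cite{BHC}, hence infinite, whereas its intersection with $\Gamma$ is finite. So $\Gamma$ has infinite index, which proves~(1).

Finally, Mostow--Prasad rigidity \cite{Pra} implies that $\mathrm{Out}(\overline{\Lambda})$ is finite. The group $\Lambda$ is finitely generated with center $\{\pm1\}$, so $\mathrm{Out}(\Lambda)$ is finite as well. A conjugacy class of subgroups thus accounts for only finitely many characters of faithful representations of~$\Lambda$. The trace of $\rho_\tau(T)$ on $L$ is $4\,\mathrm{Re}\,\tau$, which takes infinitely many values. Hence the groups $\Gamma_\tau$ fall into infinitely many conjugacy classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
The forms $Q$ and $Q'$ are equivalent over~$\QQ$. So we may see $Q'$ as the restriction of $Q$ to a lattice $L'\subset L\otimes\QQ$. The stabilizer $\Gamma'$ of $L'$ in $\Gamma$ has finite index in~$\Gamma$, and it is thin in $\SO(Q',\ZZ)$. Choose $k\geq1$ with $kL'\subset L$. Multiplication by $k$ embeds $\{v\in L'\mid Q(v)=n\}$ equivariantly into $X_{k^2n}$, on which $\Gamma'$ has finitely many orbits.
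\end{proof}

\begin{remark}\label{rem:not-proper}
The group $\Gamma_\tau$ does not act properly on the real quadric $\{Q=1\}$. Indeed, by the proof of Lemma~\ref{lem:cyclic} there is a Hermitian form $k$ with $k\circ z-k=h$. The map $1+N_{J_k}$ then conjugates $\langle t,U_1\rangle$ to $\langle z,U_1\rangle$. The latter group preserves the closed subset $\{\delta=1/2\}\simeq\SL_2(\CC)$ of the quadric. On this subset, $z$ acts by left multiplication and $U_1$ by right multiplication by a unipotent matrix. Let $b_j$ be the integer part of $\|z^j\|$. Then $z^j$ and $U_{b_j}$ have the same singular values up to a bounded factor. By the Cartan decomposition, there is a compact set that meets its image under $z^jU_{b_j}$ for every~$j$.
\end{remark}

\section{Thin subgroups of $\SO(2m,2)$}\label{sec:complex}

In this section we prove Theorem~\ref{thm:complex}. Let $(e_j)$ be the standard basis of $\ZZ^{2m+2}$ and $\langle\cdot,\cdot\rangle$ the bilinear form with $\langle x,x\rangle=f(x)$. We set
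\[ w:=e_{2m+2},\qquad e:=e_1+e_2, \]
and realize $\HH^{2m}$ as one sheet of the hyperboloid $\{f=-1\}$ in~$w^\perp$.

For any real orthogonal complex structure $I$, the vector $Iw$ lies in $w^\perp$ and has norm $-1$. The sheet containing it is a locally constant function of~$I$. Let $G$ be the intersection of $\SO(f,\ZZ)$ with the identity component of $\SO(f,\RR)$. Then $G$ preserves
\[ X:=\{I\in\mathcal{J}\mid Iw\in\HH^{2m}\}, \]
and $\mathcal{J}$ is the disjoint union of the isomorphic $G$-sets $X$ and $-X$. We define $\pi:X\to\HH^{2m}$ by $\pi(I)=Iw$. This map is equivariant under
\[ \Lambda:=\{\lambda\in G\mid\lambda w=w,\ \ \lambda\equiv1\bmod4\}, \]
which is a torsion-free lattice in $\Isom(\HH^{2m})$.

\begin{lemma}\label{lem:orbits2}
The group $\Lambda$ acts on $X$ freely and with finitely many orbits.
\end{lemma}

\begin{proof}
The action on $\HH^{2m}$ is free, hence so is the action on~$X$. By \cite{BHC}, the group $\Lambda$ has finitely many orbits on the integral vectors of norm $-1$ in $w^\perp$. The fibers of $\pi$ are finite, because $I$ is determined by $Iw$ and by its restriction to the positive definite lattice $\{w,Iw\}^\perp\cap\ZZ^{2m+2}$.
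\end{proof}

Let $\nu_0:=e/\sqrt2$. Let $z$ be the linear map that is the identity on $\{e,w\}^\perp$ and satisfies
\[ ze=3e+4w,\qquad zw=2e+3w. \]
It is a hyperbolic rotation of the plane spanned by $e$ and~$w$. We have $ze_j=e_j+e+2w$ for $j=1,2$, so $z$ is integral and belongs to~$G$.

\begin{lemma}\label{lem:conditions2}
These data satisfy \emph{(B1)--(B3)}.
\end{lemma}

\begin{proof}
The walls are orthogonal to integral vectors of norm~$2$, so they form a locally finite family. For $\lambda\in\Lambda$ we have $\langle\lambda e,e\rangle\equiv2\bmod4$, hence $|\langle\lambda\nu_0,\nu_0\rangle|\geq1$. Thus $\lambda\Sigma$ misses $\Sigma$ unless $\lambda e=\pm e$. The case $\lambda e=-e$ is impossible modulo~$4$. This proves (B1).

We have $\varphi(I)=\langle Iw,e\rangle/\sqrt2\in\frac1{\sqrt2}\ZZ$, which gives (B2).

The stabilizer $C$ fixes $e$ and $w$, so it commutes with~$z$. The form $\langle I\,\cdot,\cdot\rangle$ is alternating, and $z$ has determinant $1$ on the plane spanned by $e$ and $w$. Hence
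\[ \langle zIz^{-1}w,e\rangle=\langle Iz^{-1}w,z^{-1}e\rangle=\langle Iw,e\rangle, \]
which gives (B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $\rho:\Lambda\to G$ be given by \eqref{eqn:rho}, and let $\Gamma=\rho(\Lambda)$. By Proposition~\ref{prop:bending} and Lemmas \ref{lem:orbits2} and~\ref{lem:conditions2}, the group $\Lambda$ acts on $X$ through $\rho$ freely and with finitely many orbits. The same then holds on~$\mathcal{J}$. The set $\mathcal{J}$ contains the standard complex structure $I_0$ of $\ZZ[i]^{m+1}$, so it is nonempty and $\rho$ is injective. The stabilizer of $I_0$ in $\SO(f,\ZZ)$ is the infinite group $\U(m,1;\ZZ[i])$. It meets $\Gamma$ trivially, so $\Gamma$ has infinite index.

It remains to prove that $\Gamma$ is Zariski-dense. Let $\Omega$ be a chamber and $\Lambda_\Omega$ its stabilizer in~$\Lambda$. Since $\Lambda$ is a lattice, every open half-space contains a translate of~$\Sigma$. So $\Omega$ has at least two walls. The stabilizer of each of them is contained in $\Lambda_\Omega$, and is a lattice in the corresponding copy of $\SO(2m-1,1)$ \cite{BHC}. By the Borel density theorem, the Lie algebra of the Zariski closure of $\Lambda_\Omega$ contains two distinct conjugates of $\so(2m-1,1)$. These are maximal subalgebras of $\so(w^\perp)$, so this Lie algebra is all of $\so(w^\perp)$.

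By \eqref{eqn:vertex}, the group $\Gamma$ contains $\Lambda_{\Omega_0}$ and $z\Lambda_{\Omega_1}z^{-1}$. The Lie algebra of its Zariski closure therefore contains $\so(w^\perp)$ and $\so((zw)^\perp)$. Since $zw\neq\pm w$, these are two distinct maximal subalgebras of $\so(f)$, and so they generate it.
\end{proof}

\end{document}
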